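# Fluid–particle shock profiles of arbitrary amplitude: existence, zero-temperature limit, and stability in dilute suspensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goudon, Lafitte and Mascia derived two viscous models of particle-laden flow. At positive temperature they constructed shock profiles of small amplitude. We prove that in both models, at every positive temperature, every entropy shock has a unique profile. For the Euler model we determine the zero-temperature limit of all these profiles. Beyond the threshold at which the known zero-temperature profile ceases to exist, the limit contains a particle-free gas subshock. We also prove that a shock of any prescribed amplitude is nonlinearly stable if the suspension is sufficiently dilute.

## 1. Introduction

Let $n>0$ and $\rho>0$ be the gas and particle densities, $u$ the velocity, and $\theta$ the constant temperature. The gas pressure $p\in C^2(0,\infty)$ satisfies $p',p''>0$. Fix $h$ with $h'(n)=p'(n)/n$, and put
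$$
r=n+\rho,\quad v=\frac1r,\quad c=\frac\rho r,\quad P=p(n)+\theta\rho,\quad \mu=\theta\ln\rho-h(n),\quad K=\frac{\rho n^2}{r^2}.
$$
With the diffusion matrices multiplied out and the relaxation parameter scaled to one, the viscous Euler and Burgers fluid–particle systems of [GLM] are
$$
r_t+(ru)_x=0,\quad \rho_t+(\rho u)_x=(K\mu_x)_x,\quad (ru)_t+(ru^2+P)_x=(\theta\rho u_x)_x, \tag{E}
$$
$$
\rho_t+(\rho u)_x=\Big(\frac{\theta\rho_x-\rho uu_x}{(1+\rho)^2}\Big)_x,\quad
((1+\rho)u)_t+((1+\rho)u^2+\theta\rho)_x=(\theta\rho u_x)_x. \tag{B}
$$
We write $\mathcal W$ for the vector of conserved variables. A *profile* is a $C^1$ travelling wave $\overline{\mathcal W}(x-st)$ with positive densities that tends to given states $\mathcal W_\pm$ at $\pm\infty$.

### Previous results

The best results I know for these systems are those of [GLM].

* Sufficiently weak entropy shocks have profiles (Theorems 3.5 and 4.6 there). Their stability follows from the general small-amplitude theory.
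* For (E) with $\theta=0$, a profile exists under an explicit condition $\tau<\tau_\#(\kappa)$ (Theorem 5.3). If $\tau>\tau_\#(\kappa)$, the candidate profile has negative particle density.
* For large shocks and $\theta>0$ there is only numerical evidence, for small $\theta$ and $\tau<\tau_\#$.

For other systems, Gilbarg [Gi] constructed Navier–Stokes shock layers of all amplitudes. His argument uses a fixed sign of the coupling between the two profile equations. In (E) the coupling has the sign of $\theta-p'(n)$, which can change inside the layer. Strong layers in binary gas mixtures were computed numerically by Sherman [Sh]. Stability of large shocks is known for isentropic gas dynamics [MW, VY, HH], and spectral stability is known for sufficiently strong ideal-gas layers in a range of parameters [Hu]. These results do not cover (E).

### New results

**Theorem 1 (all amplitudes and temperatures).** *Let $\theta>0$, and let $\mathcal W_-\ne\mathcal W_+$ have positive densities. System (E), respectively (B), has a profile of speed $s$ from $\mathcal W_-$ to $\mathcal W_+$ if and only if the Rankine–Hugoniot conditions hold and*
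$$
(u_--s)(\rho_+-\rho_-)>0. \tag{1}
$$
*The profile is unique up to translation, converges exponentially to its end states, and is a transversal connection.*

Condition (1) is the usual entropy condition. For (E), Galilean invariance and reflection let us normalize such a shock by
$$
s=0,\quad \rho_\pm=\delta r_\pm,\quad u_\pm=mv_\pm,\quad m=\Big(\frac{P_+-P_-}{v_--v_+}\Big)^{1/2},\quad J:=m^2v_\pm+P_\pm. \tag{2}
$$
Here the densities $0<r_-<r_+$ and the particle mass fraction $\delta\in(0,1)$ are arbitrary. The remaining statements concern (E) with this normalization.

**Proposition 2 (shape).** *If $0<\theta\le p'(n_-)$, then $r'>0$, $n'>0$ and $c<\delta$ along the profile. If $\theta\ge p'(n_+)$, then $r'>0$, $\rho'>0$ and $c>\delta$.*

Next fix $\delta$ and $r_\pm$, and let $\theta\downarrow0$. Let $m_0,J_0$ be the values in (2) at $\theta=0$. Fix $n_*\in(n_-,n_+)$ and define
$$
g(n)=\frac{m_0^2}{n}+p(n),\qquad R(n)=\max\Big\{\frac{m_0^2}{J_0-p(n)}-n,\ 0\Big\},
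$$
$$
\xi(n)=\int_{n_*}^n\frac{t\,p'(t)R(t)\,dt}{m_0\,(t+R(t))\,(\delta t-(1-\delta)R(t))}.
$$
The function $R$ is considered on $[n_-,n_+]$, and $\xi$ on $(n_-,n_+)$. The condition $\tau<\tau_\#(\kappa)$ of [GLM] says exactly that $\min g>J_0$. Translate the profiles so that $n_\theta(0)=n_*$.

**Theorem 3 (zero-temperature limit).** *As $\theta\downarrow0$,*
$$
\sup_{\mathbb R}|\rho_\theta-R(n_\theta)|=O(\theta),\qquad n_\theta^{-1}=\xi+O(\theta)\ \text{ locally uniformly on }(n_-,n_+),
$$
*where $n_\theta^{-1}$ is the inverse function. Let $n_0$ be the generalized inverse of $\xi$. Then $\rho_0=R(n_0)$ is continuous and $\rho_\theta\to\rho_0$ uniformly. Moreover:*

1. *If $\min g>J_0$, then $n_\theta\to n_0$ uniformly, and the limit is the zero-temperature profile of [GLM].*
2. *If $\min g=J_0$, then $n_\theta\to n_0$ uniformly, and $\rho_0$ vanishes at exactly one point.*
3. *If $\min g<J_0$, then $\rho_0$ vanishes at exactly one point $x_0$. There $n_0$ jumps from the smaller to the larger root of $g=J_0$, which is an entropy shock of the pure gas. Outside every neighbourhood of $x_0$, $n_\theta\to n_0$ uniformly.*

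**Theorem 4 (stability of large shocks).** *Let $p\in C^\infty(0,\infty)$, and fix any $\theta>0$ and $0<r_-<r_+$. There is $\delta_0>0$ such that the following hold for $0<\delta<\delta_0$.*

*(a) The linearization of (E) about the profile has no $L^2$ eigenvalue $\lambda\neq0$ with $\operatorname{Re}\lambda\ge0$.*

*(b) If $e_0=\|\mathcal W(0)-\overline{\mathcal W}\|_{L^1\cap H^3}$ is small enough, the solution of (E) is global, and for some shift $y(t)$,*
$$
\|\mathcal W(t)-\overline{\mathcal W}(\cdot-y(t))\|_{L^q}\le Ce_0(1+t)^{-\frac12(1-\frac1q)},\qquad 2\le q\le\infty.
$$
*The smallness threshold and $C$ may depend on $\delta$.*

*(c) If $p'(r_-)<\theta<\dfrac{h(r_+)-h(r_-)}{\ln(r_+/r_-)}$, then $\max u>u_-$. In particular $u$ and $r$ are not monotone.*

The interval in (c) is nonempty, because its right endpoint is an average of $p'$ over $[r_-,r_+]$. So monotonicity can fail just above the first threshold of Proposition 2. Stability of large shocks for arbitrary $\delta$ is not settled here.

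## 2. Existence, uniqueness and shape

### 2.1 A planar lemma

We write the profile equations as a gradient system in entropy variables, an idea going back to Godunov [Go].

**Lemma 5.** *Let $I=(w_0,\infty)$, and let $\mathcal D\subset I\times\mathbb R$ be open with vertical sections that are intervals. Consider*
$$
w'=\beta_1\Phi_w,\qquad \mu'=\beta_2\Phi_\mu,
$$
*where $\Phi\in C^3(\mathcal D)$ and $\beta_1,\beta_2\in C^1(\mathcal D)$ are positive. Assume:*

* *(i) $\Phi_{\mu\mu}>0$, and $\Phi_\mu(w,\cdot)$ has a zero $\mu^\circ(w)$ for every $w\in I$.*
* *(ii) For $\varphi(w)=\Phi(w,\mu^\circ(w))$, the derivative $\varphi'$ is strictly convex and has zeros $w_1<w_2$.*
* *(iii) A backward half-orbit on which $w$ stays in a compact subset of $I$ is relatively compact in $\mathcal D$.*

*Then the equilibria $E_i=(w_i,\mu^\circ(w_i))$ are hyperbolic, $E_1$ is a saddle, and $E_2$ is a source. Exactly one orbit joins them. It runs from $E_2$ to $E_1$ and satisfies $w>w_1$ and $\varphi(w)<\varphi(w_1)$.*

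*Proof.* The $E_i$ are the only equilibria, and there $\det D^2\Phi=\Phi_{\mu\mu}\varphi''$. The Jacobian $\operatorname{diag}(\beta_1,\beta_2)D^2\Phi$ is similar to a symmetric matrix congruent to $D^2\Phi$. Since $\varphi''(w_1)<0<\varphi''(w_2)$, the types are as stated.

The function $\Phi$ increases strictly along nonconstant orbits, and $\varphi(w_2)<\varphi(w_1)$. So any connection is one of the two branches of the stable manifold of $E_1$. On both branches,
$$
\varphi(w)\le\Phi(w,\mu)<\varphi(w_1). \tag{3}
$$
Hence neither branch meets the line $w=w_1$. The stable eigenvector is not vertical, since a vertical eigenvector would have eigenvalue $\beta_2\Phi_{\mu\mu}>0$. Thus one branch lies in $w<w_1$ and is not a connection, while the other lies in $w>w_1$.

By (ii), $\varphi(w)\to\infty$ as $w\to\infty$, so (3) bounds $w$ on the second branch. By (iii), this branch exists for all negative times and has a nonempty $\alpha$-limit set. That set consists of equilibria with $\Phi<\varphi(w_1)$, so it is $\{E_2\}$. ∎

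The connection is transversal because $E_2$ is a source. It converges exponentially because both equilibria are hyperbolic.

### 2.2 Proof of Theorem 1 for (E)

Put $\Delta=\theta/\rho+p'(n)/n$. Differentiating the definition of $\mu$ gives
$$
\Delta\,d\rho=d\mu+\frac{p'}{n}\,dr,\qquad \Delta\,dn=-d\mu+\frac\theta\rho\,dr. \tag{4}
$$
Thus $(\rho,n)\mapsto(v,\mu)$ maps the open quadrant diffeomorphically onto an open set $\mathcal D$ whose vertical sections are intervals. Moreover, $P$ increases strictly with $r$ at fixed $\mu$.

Take $s=0$. Along a profile, $ru=m$ is constant. The other two equations, integrated once, express $u'$ and $\mu'$ as continuous functions of the state. These derivatives therefore have limits at $\pm\infty$, which must vanish. This gives the Rankine–Hugoniot conditions.

If $m=0$, then $u\equiv0$ and $P,\mu$ are constant, so the solution is constant. We may therefore assume $m>0$, after a reflection if necessary. The jump conditions give $c_-=c_+=:\delta$ and $v_-\ne v_+$. The profile equations are
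$$
\theta\rho m\,v'=L:=m^2v+P-J,\qquad K\mu'=m(c-\delta). \tag{5}
$$

Since $v\,dP=dh+c\,d\mu$, the function
$$
\Phi(v,\mu)=\tfrac12m^2v^2-Jv+vP-h(n)-\delta\mu
$$
satisfies
$$
\Phi_v=L,\quad \Phi_\mu=c-\delta,\quad \Phi_{\mu\mu}=\frac v\Delta,\quad \Phi_{v\mu}=c_v=P_\mu=\frac{\theta-p'(n)}{\Delta}. \tag{6}
$$
So (i) of Lemma 5 holds with $w=v$, and the graph of $\mu^\circ$ is the curve $c=\delta$. Also
$$
\varphi'(v)=m^2v+p\Big(\frac{1-\delta}v\Big)+\frac{\theta\delta}v-J
$$
is strictly convex and vanishes at $v_\pm$. This is (ii).

For (iii), consider a backward half-orbit on which $r$ stays in a compact subset of $(0,\infty)$. Since $\mu'<0$ whenever $\mu<\mu^\circ(v)$, the function $\mu$ is bounded below on it. Where $\rho\le r/2$ we have $n\ge r/2$, so $\theta\ln\rho=\mu+h(n)$ is bounded below. Hence $\rho$ is bounded away from zero. Next, (4) and (5) give
$$
\Delta\,n'=-r^2\Big(\frac{m(c-\delta)}{\rho n^2}+\frac{L}{m\rho^2}\Big). \tag{7}
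$$
The function $L$ is bounded on the half-orbit, since $p$ is convex and increasing. Also $c\to1$ as $n\to0$. Thus $n'<0$ whenever $n$ is sufficiently small, so $n$ too is bounded away from zero in backward time. This proves (iii).

By Lemma 5, a profile exists exactly when $v_->v_+$, which is (1), and it has the stated properties. ∎

The characteristic speeds of (E) are $u$ and $u\pm S$, where $S^2=(1-c)p'+c\theta$. Since $\varphi''(v_\pm)=r_\pm^2(u_\pm^2-S_\pm^2)$, the shock (2) satisfies Lax's inequalities
$$
u_->S_-,\qquad 0<u_+<S_+ . \tag{8}
$$

### 2.3 Proof of Theorem 1 for (B)

The jump conditions are necessary for the same reason as above. Let $m=\rho_\pm(u_\pm-s)$. If $m=0$, they force $\mathcal W_-=\mathcal W_+$. By reflection we may assume $m>0$.

In this subsection only, put $\mu=\theta\ln\rho-u^2/2$. For a constant $J$, the profile equations are
$$
\theta\rho u'=(1+\rho)u(u-s)+\theta\rho-J=\Phi_u,\qquad \frac{\rho}{(1+\rho)^2}\,\mu'=\rho(u-s)-m=\Phi_\mu,
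$$
where
$$
\Phi(u,\mu)=\theta(u-s)e^{(\mu+u^2/2)/\theta}+\tfrac13u^3-\tfrac12su^2-m\mu-Ju .
$$
On the half-plane $u>s$ we have $\Phi_{\mu\mu}>0$, and $\Phi_\mu$ vanishes at $\rho=m/(u-s)$. The function
$$
\varphi'(u)=mu+u(u-s)+\frac{\theta m}{u-s}-J
$$
is strictly convex and vanishes at $u_\pm$. Condition (iii) holds because $\mu'$ has the sign of $\mu-\mu^\circ(u)$. So Lemma 5 applies on this half-plane.

Finally, $\Phi$ increases along orbits in the whole plane. Thus any profile starts at the larger of $u_\pm$ and, as in (3), cannot meet the line $u=\min u_\pm$. It therefore stays in the half-plane. Hence a profile exists exactly when $u_->u_+$, which is (1), and it is unique. ∎

### 2.4 Proof of Proposition 2

Let $\varsigma=-1$ in the first case and $\varsigma=1$ in the second. By Lemma 5 and its proof, $v>v_+$ everywhere and $v'<0$ for large $x$. Since $(\mu^\circ)'(v)=\big(p'((1-\delta)/v)-\theta\big)/v$, we have $\varsigma(\mu^\circ)'<0$ just to the right of $v_+$.

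Put $y=\varsigma(\mu-\mu^\circ(v))$, and note that $\varsigma\mu'$ has the sign of $y$. For large $x$, therefore, $y\le0$ implies $y'<0$. Since $y\to0$, it follows that $y>0$ for large $x$. Thus $-\Phi_v$ and $\varsigma\Phi_\mu$ are both positive for large $x$.

Suppose there is a largest point $x_1$ at which one of them vanishes. Only one does, since the orbit contains no equilibrium. We claim that $\varsigma\Phi_{v\mu}>0$ at $x_1$.

If $\varsigma=1$, then $c\ge\delta$ and $r<r_+$ at $x_1$. So $n<n_+$, and the claim follows from (6).

If $\varsigma=-1$, then $c\le\delta$ gives $\rho-\rho_-\le\delta(n-n_-)/(1-\delta)$. Also $\theta\le S_-^2<u_-^2$. Since $L$ is a strictly convex function of $(\rho,n)$,
$$
0\ge L>(\theta-u_-^2)(\rho-\rho_-)+(p'(n_-)-u_-^2)(n-n_-)\ge\frac{S_-^2-u_-^2}{1-\delta}(n-n_-).
$$
So $n>n_-$, and the claim again follows from (6).

At $x_1$, the derivative of the vanishing function is $-\Phi_{v\mu}\mu'$ or $\varsigma\Phi_{v\mu}v'$, respectively. Either is negative, which contradicts positivity on $(x_1,\infty)$. Hence $v'<0$ and $\varsigma\mu'>0$ everywhere. The assertions now follow from (4) and (5). ∎

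## 3. The zero-temperature limit

*Proof of Theorem 3.* Constants in this section are independent of small $\theta$. We have $m=m_0+O(\theta)$ and $J=J_0+O(\theta)$. By Proposition 2, we may use $n$ as a parameter along the profile, $r$ is increasing, and
$$
\ell:=-L>0,\qquad k:=\delta-c\in(0,1).
$$

**The orbit.** Equations (5) and (7), together with $\Delta\ge p'/n$, give
$$
\frac{dr}{dn}=\frac{\Delta\,n^2\rho\,\ell}{\theta\,(m^2k\rho+n^2\ell)}\ge\frac{\min(\rho,\ell)}{C\theta}. \tag{9}
$$
Put $\tilde r(n)=m_0^2/(J_0-p(n))$. Then $\tilde r(n_\pm)=r_\pm$, and
$$
\ell=\frac{m_0^2\,(r-\tilde r)}{r\,\tilde r}+O(\theta).
$$
The function $y(n)=\rho-R(n)=\min(\rho,\,r-\tilde r)$ vanishes at $n_+$. Since $\rho,\ell>0$, we have $y\ge-C\theta$.

Choose $M$ large and independent of $\theta$. Wherever $y\ge M\theta$, inequality (9) shows that $dr/dn$ exceeds the Lipschitz constant of $n+R(n)$, so $y$ is increasing there. As $y(n_+)=0$, this forces $y<M\theta$ everywhere. The first estimate follows.

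**The parametrization.** The second equation of (5) reads
$$
m\,r\,(\delta n-(1-\delta)\rho)\,dx=\rho np'(n)\,dn-\theta n^2\,d\rho. \tag{10}
$$
The strictly convex function $m_0^2(1-\delta)/n+p(n)-J_0$ is negative exactly on $(n_-,n_+)$. Consequently $\delta n-(1-\delta)R(n)>0$ on this interval, and $g>J_0$ outside it.

The total variation of $\rho=r-n$ is bounded uniformly in $\theta$, since $r$ and $n$ are monotone. Integrating (10) and using the first estimate gives $n_\theta^{-1}=\xi+O(\theta)$ locally uniformly.

**The limit.** The denominator in the definition of $\xi$ is Lipschitz and vanishes at $n_\pm$, while $R(n_\pm)>0$. So $\xi$ is a continuous nondecreasing map onto $\mathbb R$. Its derivative vanishes exactly on
$$
\{R=0\}=\{g\le J_0\}.
$$
By strict convexity of $g$, this set is empty, a point, or a nondegenerate compact interval in cases 1, 2 and 3, respectively. This gives the descriptions of $n_0$ and $\rho_0$. Where $\rho_0>0$, the limit solves (5) with $\theta=0$.

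Convergence of the inverses implies $n_\theta\to n_0$ at continuity points of $n_0$. These functions are monotone and have common limits at $\pm\infty$. So the convergence is uniform, except near $x_0$ in case 3. Near that point, monotonicity confines $n_\theta$ to a small neighbourhood of $\{R=0\}$. Hence $\rho_\theta\to\rho_0$ uniformly in all cases.

Finally, $nu=m_0$ and $nu^2+p(n)=J_0$ on both sides of the jump, and $n$ increases across it. It is therefore an entropy shock of the pure gas. ∎

## 4. Dilute profiles

We now fix $p,\theta,r_\pm$ and take $\delta$ small. Constants, including those implicit in $\lesssim$ and $O(\cdot)$, are independent of $\delta$. The limit is singular, because the viscosity $\theta\rho$ is of order $\delta$.

Introduce the mass coordinate $z$ by $z_x=r$ and $z_t=m-ru$. Put
$$
\chi=\frac c\delta,\qquad f=\frac{e^{\mu/\theta}}\delta=\frac\chi v\,e^{-h(n)/\theta},\qquad b=\frac{\theta\chi}{v^2},\qquad d=\theta vn^2e^{h(n)/\theta},
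$$
where $n=(1-\delta\chi)/v$. With $D=\partial_t+m\partial_z$, system (E) becomes
$$
Dv=u_z,\qquad Du+P_z=\delta(bu_z)_z,\qquad D\chi=(d\,f_z)_z. \tag{11}
$$
Primes on functions of $z$ now denote $z$-derivatives. The profile satisfies
$$
u=mv,\qquad \delta mb\,v'=L=\varphi'(v)+O(\delta|\chi-1|),\qquad d\,f'=m(\chi-1). \tag{12}
$$

The error term is uniform for the following reason. As $\delta\to0$, $\varphi'$ converges locally smoothly to a strictly convex function with zeros $v_\pm$. So (3) confines $v$ to a fixed compact interval $[v_+,v_3]$. Since $\mu'$ has the sign of $\mu-\mu^\circ(v)$ and $\mu\to\mu^\circ(v_+)$, the function $\mu$ stays between the extreme values of $\mu^\circ$ on this interval. Hence $(v,f)$ stays in a fixed compact rectangle $Q\subset(0,\infty)^2$. By the implicit function theorem, $\chi$ is a smooth positive function of $(v,f)\in Q$ and $\delta$, up to and including $\delta=0$.

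Define
$$
a=-\frac{\partial P}{\partial v}\Big|_c=\frac{(1-c)p'(n)+\theta c}{v^2},\qquad \gamma=\frac1a\frac{\partial P}{\partial c}\Big|_v=\frac{\theta-p'(n)}{av}.
$$
Regard all coefficients as functions of $(v,f)$, with subscripts denoting partial derivatives in these variables. At $\delta=0$,
$$
\chi=fve^{h(1/v)/\theta},\qquad a=p'(1/v)/v^2,\qquad d=\theta e^{h(1/v)/\theta}/v.
$$
Therefore, on $Q$,
$$
a,\ b,\ d,\ \chi_f,\ -a_v,\ -d_v\ \gtrsim1,\qquad a_f,\ d_f,\ L_f=O(\delta). \tag{13}
$$
The identity $c_v=P_\mu$ in (6) becomes
$$
\theta\chi_v=a\gamma f\chi_f. \tag{14}
$$

Fix $v_*\in(v_+,v_-)$ so close to $v_-$ that
$$
m^2-a\gtrsim1\quad\text{and}\quad L_v\gtrsim1\qquad\text{on }Q\cap\{v\ge v_*\}. \tag{15}
$$
This is possible because both quantities equal $\varphi''(v)+O(\delta)$. By (12), $v'<0$ whenever $v=v_*$, so the profile takes this value exactly once. Translate it so that $v(0)=v_*$.

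**Lemma 6.** *We have $\delta|v'|+|f'|\lesssim1$ on $\mathbb R$, and*
$$
v'\le C\delta\quad(z\le0),\qquad |v-v_+|+|f-f_+|+|f'|\le-C\delta v'\quad(z\ge0).
$$

*Proof.* The first bound is immediate from (12).

Along the profile, $L'=L_vL/(\delta mb)+O(\delta)$. Suppose $L>C\delta^2$ at some $z<0$, with $C$ large. By (15), $L$ would then increase up to $z=0$, where it is negative. So $L\le C\delta^2$ and $v'\le C\delta$ on $z\le0$.

On $[v_+,v_*]$, convexity gives $-\varphi'(v)\gtrsim v-v_+$. So for $z\ge0$, at points of the cone $|f-f_+|\le v-v_+$, equation (12) gives
$$
|f'|\lesssim v-v_+\lesssim-\delta v'. \tag{16}
$$
The Jacobian of the $(v,f)$ system at $(v_+,f_+)$ has upper left entry at most $-1/(C\delta)$, and its other entries are $O(1)$. Its stable eigenvector is therefore $(1,O(\delta))$, and the profile lies inside the cone for large $z$.

Integrating (16) from $+\infty$ gives $|f-f_+|\le C\delta(v-v_+)$ for as long as the backward orbit stays in the cone and $z\geq0$. So it cannot reach the boundary of the cone, and (16) holds for all $z\ge0$. ∎

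*Proof of Theorem 4(c).* The upper bound on $\theta$ gives $f_--f_+\gtrsim1$. By Lemma 6, $f(0)=f_++O(\delta)$ and $f'$ is bounded. So $f\le f_--\eta$ on $[-\eta,0]$ for some fixed $\eta>0$. The lower bound on $\theta$ makes $\partial P/\partial c$ uniformly positive at $v=v_-$. Hence $-L(v_-,f)\gtrsim\delta$ for these values of $f$.

Suppose $v\le v_-$ on $[-\eta,0]$. By (12) and (15), the function $y=\delta+v_--v\ge\delta$ satisfies $y'\ge y/(C\delta)$ there. Then $y(0)\ge\delta e^{\eta/(C\delta)}$, which is impossible for small $\delta$. So $u=mv>u_-$ somewhere. ∎

Define the weight
$$
j=|v'|+\mathbf 1_{z<0}.
$$
Let $q$ be any smooth function of $(v,f,\delta)$, evaluated on the profile. By (12), $f'$ is such a function. Lemma 6 and (13) give
$$
\begin{gathered}
\delta j\lesssim1,\qquad j\le2-v',\qquad |q'|+|q-q(+\infty)|^2+|f'|+|f'|^2\lesssim j,\\
a',\ d'\ \ge\ C^{-1}|v'|-C\delta j.
\end{gathered} \tag{17}
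$$

## 5. Absence of unstable eigenvalues

We prove Theorem 4(a) by an energy estimate that is uniform in $\lambda$. We use the integrated variables and weights of Matsumura–Nishihara [MN] and Goodman [Gm]. We also use a linearized form of the effective velocity of Shelukhin and Bresch–Desjardins, which was applied to large shocks in [VY, HH].

The additional difficulty is that the coupling to the particle equation has the same order $\delta$ as the viscosity. We cancel it downstream by means of (14), and control it upstream by an exponential weight.

Throughout, $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$, and constants are independent of $\lambda$.

### 5.1 The integrated problem

Suppose (E) has an $L^2$ eigenfunction, and denote perturbations by hats. The perturbation of the mass coordinate is $Z=-\widehat{ru}/\lambda$, and $Z_x=\hat r$. The perturbation of a quantity $q$ at fixed $z$ is $\hat q-Zq_x/r$. These perturbations solve the linearization of (11).

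They do not all vanish. Otherwise $Z_x=Zr_x/r$, so $Z\in L^2$ is a multiple of $r$ and hence zero, and the original eigenfunction vanishes.

Since (11) is conservative and $\lambda\neq0$, the perturbations of $(v,u,\chi)$ are derivatives of $L^2$ functions $(V,U,X)$, namely the linearized fluxes divided by $-\lambda$. Let $F$ be the perturbation of $f$, and put $\Lambda=\lambda+m\partial_z$. Then
$$
\Lambda V=U',\qquad X'=\chi_vV'+\chi_fF, \tag{18}
$$
$$
\Lambda U-a(V'-\delta\gamma X')=\delta bU''+\delta mv'(b_vV'+b_fF), \tag{19}
$$
$$
\Lambda X=d\,F'+f'(d_vV'+d_fF). \tag{20}
$$
Set
$$
W=V-\delta\gamma X,\qquad H=U-\delta bV'.
$$
Using $bU''=\Lambda(bV')-mb'V'$, we obtain
$$
\Lambda W-U'=-\delta\gamma d\,F'+\delta R_1,\qquad R_1=-\gamma f'(d_vV'+d_fF)-m\gamma'X, \tag{21}
$$
$$
\Lambda H-aW'=\delta R_2,\qquad R_2=a\gamma'X+mb_f(v'F-f'V'). \tag{22}
$$

**Lemma 7.** *The functions $V,U,X,F$ and their derivatives decay exponentially at $+\infty$. At $-\infty$ they are bounded by a multiple of $e^{\alpha_0z}$, where $\alpha_0>0$ is independent of $\lambda$ and $\delta$.*

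*Proof.* Equations (18)–(20) form a first-order system for $(V,U,X,V',F)$ with exponentially convergent coefficients. By the standard theory of exponential dichotomies, it suffices to exclude modes $e^{\nu z}$ of the limiting systems with $\operatorname{Re}\nu=0$, and, at $-\infty$, also those with $0<\operatorname{Re}\nu\le\alpha_0$.

Put $\zeta=(X-\chi_vV)/\chi_f$. The amplitudes of a mode satisfy
$$
(\lambda+m\nu)(V,U,X)=(\nu U,\ \ \nu aW+\delta b\nu^2U,\ \ d\,\nu^2\zeta).
$$
By (14),
$$
\mathcal E:=|U|^2+a\bar WV+\frac{\delta\theta}f\bar\zeta X=|U|^2+a|W|^2+\delta\Big(\frac{\theta}{f\chi_f}-\delta a\gamma^2\Big)|X|^2,
$$
which is positive for a nonzero mode. The amplitude equations give
$$
\lambda\mathcal E+\nu\big(m\mathcal E-2a\operatorname{Re}\bar UW\big)=\nu^2\mathcal B,\qquad \mathcal B:=\delta\Big(b|U|^2+\frac{\theta d}f|\zeta|^2\Big)\lesssim\mathcal E.
$$
In particular $\nu\ne0$. If $\operatorname{Re}\nu=0$, the real part gives $U=\zeta=0$. Then $W=0$ by the second amplitude equation, so $\mathcal E=0$, a contradiction.

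At $-\infty$, (15) gives $m\mathcal E-2a\operatorname{Re}\bar UW\ge(m-\sqrt a)\mathcal E\gtrsim\mathcal E$. For $\operatorname{Re}\nu>0$, the real part then yields $\operatorname{Re}\nu\lesssim(\operatorname{Re}\nu)^2$. This is the required lower bound. ∎

### 5.2 Norms

Let $0<\alpha\le\min(1,\alpha_0)$ and put
$$
\omega=e^{\alpha\max(-z,0)},\qquad \sigma=\omega\,\big(1+\alpha\max(v-v_*,0)\big).
$$
These weights are comparable, and both equal $1$ for $z\ge0$. For $z<0$, Lemma 6 gives
$$
\tfrac12\alpha\omega j\le-\sigma'\le C\alpha\omega j. \tag{23}
$$
We choose $\alpha$ small enough for the two absorptions indicated in Steps 3 and 4. Those conditions involve neither $\delta$ nor $\lambda$. Once $\alpha$ is fixed, constants may depend on it.

Write $\|y\|^2=\int\omega|y|^2$ and $\|y\|_j^2=\int\omega j|y|^2$. By Lemma 7, all norms below are finite and integrations by parts produce no boundary terms. From (17),
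$$
\|y\|_j\lesssim\delta^{-1/2}\|y\|,\qquad \|jy\|\lesssim\delta^{-1/2}\|y\|_j,\qquad \|y\|_j^2\lesssim\|y\|^2+\|y\|\,\|y'\|. \tag{24}
$$
The last bound follows from $j\le2-v'$ and one integration by parts. Define
$$
G^2=\|W\|_j^2+\|H\|_j^2+\delta\big(\|W'\|^2+\|F\|^2+\|X\|_j^2\big),\qquad N=\delta^{-1/2}G.
$$
We shall prove that $G^2\lesssim\delta^{1/6}G^2$.

By (18) and (24),
$$
\|V'-W'\|=\delta\|(\gamma X)'\|\lesssim\delta(\|V'\|+\|F\|)+\delta^{1/2}\|X\|_j.
$$
Together with the definitions of $W$ and $H$, this gives, for small $\delta$,
$$
\|V'\|+\|X'\|\lesssim N,\qquad \|V'-W'\|+\|V\|_j+\|U\|_j\lesssim G. \tag{25}
$$

### 5.3 The energy estimate

In each step we integrate over $\mathbb R$ and take real parts. The terms proportional to $\operatorname{Re}\lambda$ have a favourable sign and are dropped.

**Step 1: a bound on $\lambda V$.** Multiply (21) by $\omega\bar W$ and (19) by $\omega\bar U/a$, and add. Use $V'-\delta\gamma X'=W'+\delta\gamma'X$. After integration by parts, the transport terms and the terms $U'\bar W$, $W'\bar U$ are $O(\|W\|_j^2+\|U\|_j^2)$. Integrating the $U''$ and $F'$ terms by parts as well, we find
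$$
\begin{aligned}
\delta\|U'\|^2\lesssim{}& G^2+\delta\|U'\|\,\|jU\|+\delta\|F\|\big(\|W'\|+\|jW\|\big)\\
&+\delta\big(\|V'\|_j+\|F\|_j+\|X\|_j\big)G.
\end{aligned}
$$
By (24) and (25), the right side is $\lesssim G^2+\delta^{1/2}\|U'\|G$. Thus $\|U'\|\lesssim N$. Since $\lambda V=U'-mV'$,
$$
\|\lambda V\|\lesssim N. \tag{26}
$$

**Step 2: a bound on $F'$.** Multiply (20) by $(\omega\bar F)'$. By (18) and (26), the term containing $\lambda$ satisfies
$$
\begin{aligned}
\operatorname{Re}\int\lambda X(\omega\bar F)'&=-(\operatorname{Re}\lambda)\int\omega\chi_f|F|^2+\operatorname{Re}\int\lambda V(\omega\chi_v\bar F)'\\
&\le CN\big(\|F'\|+\|jF\|\big).
\end{aligned}
$$
Put $M=N+\|F'\|$. Apart from $\int\omega d\,|F'|^2$, all other terms are $O(NM)$. By (24), $\|F\|_j\lesssim(NM)^{1/2}$, and so
$$
M^2\lesssim NM+\delta^{-1/2}N^{3/2}M^{1/2}.
$$
It follows that
$$
\|F'\|+\|F\|_j\lesssim\delta^{-1/3}N. \tag{27}
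$$
Call a quantity *negligible* if it is $O(\delta^{1/6}G^2)$, and denote any such quantity by $\mathcal R$. The quantities $\delta G^2$, $\delta NG$, $\delta\|F'\|G$ and $\delta\|F\|_jG$ are all negligible.

**Step 3: the acoustic variables.** Substitute $U'=H'+\delta(bV')'$ in (21). Multiply (21) by $\sigma\bar W$ and (22) by $\sigma\bar H/a$, and add. Since $|f'|^2\lesssim j$, the contributions of $R_1$ and $R_2$ are $O(\delta(N+\|F\|_j)G)$, which is negligible.

In the diffusion term $\delta\int bV'(\sigma\bar W)'$, replace $V'$ by $W'$. By (24) and (25), the error is $O(\delta NG)$. We obtain
$$
\begin{aligned}
&\frac12\int(-\sigma')\Big(m|W|^2-2\operatorname{Re}W\bar H+\frac ma|H|^2\Big)+\frac m2\int\frac{\sigma a'}{a^2}|H|^2\\
&\qquad+\delta\int\sigma b|W'|^2+\delta\operatorname{Re}\int b\sigma'W'\bar W\ \le\ -\delta\operatorname{Re}\int\sigma\gamma d\,F'\bar W+\mathcal R.
\end{aligned}
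$$
The first integral is supported in $z\le0$, where its quadratic form is uniformly positive definite by (15). Since $\delta|\sigma'|\le C\alpha\sigma$,
$$
\delta|b\sigma'W'W|\le\tfrac12\delta\sigma b|W'|^2+C\alpha|\sigma'||W|^2.
$$
So the last term on the left is absorbed if $\alpha$ is small. By (17) and (23), the left side therefore controls
$$
\int_{z<0}\omega j|W|^2+\|H\|_j^2+\delta\|W'\|^2
$$
up to a negligible error.

It remains to control $W$ downstream. Choose a smooth function $\psi$ with $\psi(v)=v-v_+$ for $v\le v_*$ and $\psi(v)=0$ for $v\ge(v_*+v_-)/2$. By Lemma 6 and (12), $|\psi(v)|\lesssim\delta|v'|$ along the profile. The identity $\int(\psi(v)|W|^2)'=0$ gives
$$
\int_{z>0}j|W|^2\lesssim\int_{z<0}\omega j|W|^2+\delta^{1/2}\|W\|_j\|W'\|.
$$
Combining these bounds,
$$
C^{-1}\big(\|W\|_j^2+\|H\|_j^2+\delta\|W'\|^2\big)\le-\delta\operatorname{Re}\int\sigma\gamma d\,F'\bar W+\mathcal R. \tag{28}
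$$

**Step 4: the particle variable.** Multiply (20) by $\delta\omega\bar X/d$, integrate by parts, and use (18):
$$
\begin{aligned}
&\frac{\delta m}2\int\Big(\frac{\omega d'}{d^2}-\frac{\omega'}d\Big)|X|^2+\delta\int\omega\chi_f|F|^2+\delta\operatorname{Re}\int\omega'F\bar X\\
&\qquad\le-\delta\operatorname{Re}\int\omega\chi_vF\bar V'+\delta\operatorname{Re}\int\frac{\omega f'}d(d_vV'+d_fF)\bar X.
\end{aligned}
$$
We have $|\omega'FX|\le\frac12\omega\chi_f|F|^2+C\alpha|\omega'||X|^2$, so the third term on the left is absorbed if $\alpha$ is small. By (17), the left side then controls $\delta(\|X\|_j^2+\|F\|^2)$ up to a negligible error.

The last integral on the right is negligible. Indeed, its $F$ part is $O(\delta^2N^2)$, because $d_f=O(\delta)$. After integration by parts, its $V'$ part is
$$
O\big(\delta\|V\|_j(\|X\|_j+\|X'\|)\big)=O(\delta NG),
$$
by (17) and (25).

In the first integral on the right, replace $V'$ by $W'$, with error $O(\delta NG)$, and integrate by parts. The term in which the derivative falls on $\omega\chi_v$ is $O(\delta\|F\|_jG)$. Thus
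$$
C^{-1}\delta\big(\|X\|_j^2+\|F\|^2\big)\le\delta\operatorname{Re}\int\omega\chi_vF'\bar W+\mathcal R. \tag{29}
$$

**Step 5: cancellation.** Let $A$ be the value of $\theta d/(af\chi_f)$ at $z=+\infty$. It is bounded above and below by positive constants. By (14), $A\chi_v-\gamma d$ vanishes at $+\infty$.

For $z>0$ we have $\sigma=\omega=1$, and for $z<0$ we have $j\ge1$. So (17) gives, on the whole line,
$$
|A\omega\chi_v-\sigma\gamma d|\lesssim\omega j^{1/2}.
$$
Adding $A$ times (29) to (28), and using (27), we conclude that
$$
G^2\lesssim\delta\|F'\|\,\|W\|_j+|\mathcal R|\lesssim\delta^{1/6}G^2.
$$
For small $\delta$ this forces $G=0$. By (25) and Step 1, $V'=U'=X'=0$, so the eigenfunction vanishes. This proves Theorem 4(a). ∎

## 6. Nonlinear stability

We use the following special case of the main theorem of Mascia and Zumbrun [MZ].

> Suppose a smooth system $\mathcal W_t+\mathcal F(\mathcal W)_x=(B(\mathcal W)\mathcal W_x)_x$ can be written in suitable variables $Y$ as
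> $$A^0Y_t+A^1Y_x=(\operatorname{diag}(0,\beta)Y_x)_x,$$
> where $A^0$ is symmetric, positive definite and block diagonal, $A^1$ is symmetric, and $\beta$ is positive definite. Let $\overline{\mathcal W}$ be a stationary profile of a Lax shock, and assume:
>
> 1. Along the profile, the eigenvalues of $(A^0_{11})^{-1}A^1_{11}$ are nonzero, of one sign, and of constant multiplicity.
> 2. At $\mathcal W_\pm$, the eigenvalues of $d\mathcal F$ are real, simple and nonzero, and no eigenvector lies in $\ker B$.
> 3. The profile is a transversal connection.
> 4. The jump $\mathcal W_+-\mathcal W_-$ and the outgoing characteristic eigenvectors form a basis.
> 5. The linearized operator has no $L^2$ eigenvalue $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$.
>
> Then the conclusion of Theorem 4(b) holds.

*Proof of Theorem 4(b).* Take $Y=(r,u,\mu)$ and regard $P$ as a function of $(r,\mu)$. Then $P_r>0$ by (4). By (6), system (E) is equivalent to
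$$
\begin{aligned}
(P_r/r)(r_t+ur_x)+P_ru_x&=0,\\
r(u_t+uu_x)+P_rr_x+P_\mu\mu_x&=(\theta\rho u_x)_x,\\
\Delta^{-1}(\mu_t+u\mu_x)+P_\mu u_x&=(K\mu_x)_x.
\end{aligned}
$$
This has the required form.

Condition 1 holds because $u=mv>0$. For condition 2, the speeds $u$ and $u\pm S$ are distinct, and they are nonzero at the end states by (8). The kernel of the diffusion matrix is the $r$-direction, which is not an eigendirection because $P_r\ne0$. Conditions 3 and 5 are Theorem 1 and Theorem 4(a).

For condition 4, by (8) the outgoing characteristics are those with speeds $u_+$ and $u_++S_+$. In the variables $(r,\rho,ru)$, the jump and the two corresponding eigenvectors are
$$
(r_+-r_-)(1,\delta,0),\qquad \big(p'_+-\theta,\ p'_+,\ u_+(p'_+-\theta)\big),\qquad (1,\delta,u_++S_+),
$$
where $p'_+=p'(n_+)$. Their determinant is $(r_+-r_-)(u_++S_+)S_+^2\ne0$. All hypotheses hold, and Theorem 4(b) follows. ∎
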